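\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Map}{\operatorname{Map}}
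\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Fact}{\operatorname{Fact}}
\newcommand{\Weak}{\operatorname{Weak}}
\newcommand{\FSp}{\operatorname{FSp}}
\newcommand{\WFSp}{\operatorname{WFSp}}
\newcommand{\FAlg}{\operatorname{FAlg}}
\newcommand{\WFAlg}{\operatorname{WFAlg}}

\begin{document}
\title{Weak factorization structures and sheafification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cliff's theorem that weak factorization spaces and algebras, which are defined only near the diagonal, are equivalent to ordinary ones. A factorization structure over a neighbourhood of the diagonal is a homomorphism out of a presheaf of symmetric monoidal groupoids, and the sheafification of this presheaf does not depend on the neighbourhood. The argument treats spaces and algebras together, and uses neither induction on the number of points nor Koszul duality.
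\end{abstract}

\keywords{Factorization algebra. Factorization space. Ran space. Sheafification.}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec: intro}
A factorization space or algebra over a variety $X$ attaches an object to each finite configuration of points of $X$, in such a way that disjoint unions become products. Everything that is not formal in such a structure happens where points collide, so it ought to be recoverable from any neighbourhood of the diagonal. Cliff \cite{Cl} made this precise. She defined \emph{weak} factorization spaces and algebras, whose data over $X^I$ are given only near the small diagonal, and proved the following theorem. Her construction of \'etale pullback, and with it her notion of a universal factorization space or algebra, rests on this result.

\begin{thm*}[Theorem \ref{thm: spaces}, Theorem \ref{thm: algebras}]
The forgetful functors
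\[
\FSp(X)\to\WFSp(X),\qquad \FAlg(X)\to\WFAlg(X,W)
\]
from ordinary to weak factorization spaces and algebras are equivalences. Here $W\subset\Ran X$ is any suitable open subspace, and the second equivalence is one of $\infty$-categories.
\end{thm*}

In this paper we give a new proof. For spaces, \cite[Theorem 4.4]{Cl} builds the space over $X^I$ by induction on $|I|$, gluing over a cover indexed by partitions and checking cocycle conditions. For algebras, \cite[Theorem 5.7]{Cl} offers two arguments. One extends the chiral Koszul duality of Francis--Gaitsgory \cite{FG} from $\Ran X$ to $W$. The other repeats the induction with higher coherences and compares the outcome with an adjoint functor. We replace all three by one argument, in which the nature of the coefficients plays no role.

It uses two facts about configurations parametrized by a scheme $S$:
\begin{enumerate}
\item each is uniquely a disjoint union of connected configurations, and
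\item locally on $S$, each is a disjoint union of configurations lying in $W$.
\end{enumerate}
Let $P_W(S)$ be the category of finite families of configurations in $W$, with splittings as morphisms. A factorization structure over $W$ is a homomorphism out of the presheaf of classifying spaces $|P_W|$. The first fact makes $|P_W|\to|P_{\Ran X}|$ injective, and the second makes it locally surjective. The two presheaves therefore have the same sheafification, and we obtain:

\begin{thm*}[Theorem \ref{thm: main}]
For any Zariski sheaf $\CF$ of symmetric monoidal $\infty$-categories, restriction to a neighbourhood of the diagonal is an equivalence on factorization objects with coefficients in $\CF$.
\end{thm*}

The closest earlier argument that we know is Beilinson's \cite[\S1.5]{Be}. To pull back a factorization line along an \'etale map of curves, he works locally on $S$, splits a divisor into connected pieces, and tensors their contributions. That idea is his. What we add is the category $P_W(S)$, which, unlike the decomposition into connected pieces, is functorial in $S$. This is why no compatibility has to be checked, even for $\infty$-categorical coefficients. Among later works, Bogdanova \cite[Appendix B.1]{Bo} uses Cliff's open subspace to pull back factorization categories (relying on a further source that we have not seen), and Nafcha \cite{Na} approaches universal factorization algebras through a moduli space of formal multidisks.

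Section \ref{sec: background} sets up the language, and section \ref{sec: extension} contains the proof. In sections \ref{sec: spaces} and \ref{sec: algebras} we translate Cliff's definitions into this language; no factorization structure is extended there. Section \ref{sec: pullback} recovers \'etale pullback and its compatibility with the pullback of chiral algebras.

\subsection{Conventions and notation}
As in \cite{Cl}, $k$ is algebraically closed of characteristic zero, $\Sch$ is the category of $k$-schemes of finite type, and $X$ and $Y$ are smooth (separated) varieties. A surjection $\alpha: I\surj J$ of finite non-empty sets has fibres $I_j$. It determines a closed embedding $\Delta(\alpha):X^J\emb X^I$ and an open embedding $j(\alpha):U(\alpha)\emb X^I$, where $U(\alpha)$ is the locus on which coordinates from different fibres are distinct. \emph{The diagonal} always means the small diagonal $X\subset X^I$. The Ran space $\Ran X=\colim_I X^I$ is the presheaf whose $S$-points are the finite non-empty subsets of $X(S)$.

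An indscheme is a filtered colimit of quasi-compact quasi-separated schemes along closed embeddings. We write $|\CC|$ for the $\infty$-groupoid obtained by inverting all arrows of a category $\CC$, and we enlarge the universe when necessary.

\subsection{Acknowledgments}
The equivalences reproved here are Cliff's, as is the argument of section \ref{sec: pullback}. The description of factorization by test schemes comes from \cite[\S3.4]{BD} and \cite{Be}. The treatment of disjoint union as a partially defined multiplication goes back to Segal \cite{Se} and, for the Ran space, is developed by Raskin \cite{Ra}. The extension of a factorization algebra from a basis of open sets \cite{CG, KSW} is a topological relative of the theorem.

\section{Background: configurations and splittings}
\label{sec: background}
We call an element of $\Ran X(S)$ a \emph{configuration} over $S$. Two configurations are \emph{disjoint} if their graphs in $S\times X$ do not meet. A \emph{splitting} $x=\bigsqcup_j x_j$ is an expression of $x$ as a finite union of pairwise disjoint configurations. Splittings pull back along any map $S'\to S$.

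\begin{defn}
A \emph{neighbourhood of the diagonal in $\Ran X$} is a subpresheaf $W\subset \Ran X$ such that
\begin{itemize}
\item[(N1)] every non-empty subset of a member of $W(S)$ belongs to $W(S)$;
\item[(N2)] for each $I$, the map $X^I\to\Ran X$ carries some open set containing the diagonal into $W$.
\end{itemize}
\end{defn}

\begin{defn}
Let $P_W(S)$ be the category whose objects are the finite, possibly empty, families $(x_j)_{j\in J}$ of elements of $W(S)$. The members of a family need \emph{not} be disjoint. A morphism $(x_j)_{j\in J}\to(y_i)_{i\in I}$ is a surjection $I\surj J$ such that $x_j=\bigsqcup_{i\in I_j}y_i$ for every $j$. Concatenation of families makes $P_W$ a presheaf of symmetric monoidal categories on $\Sch$.
\end{defn}

\begin{defn}\label{defn: factorization object}
Let $\CF$ be a presheaf of symmetric monoidal $\infty$-categories on $\Sch$, and let $\Fun^\otimes(P_W,\CF)$ be the $\infty$-category of symmetric monoidal functors $P_W(S)\to\CF(S)$ natural in $S$. Those which send every arrow to an isomorphism are called \emph{factorization objects}. They span a full subcategory $\Fact(W,\CF)$.
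\end{defn}

\begin{eg}\label{eg: explicit}
Every arrow of $P_W(S)$ is a concatenation of splittings of single configurations. So if $\CF$ takes values in ordinary categories, a factorization object $A$ amounts to:
\begin{itemize}
\item[(a)] an object $A_x\in\CF(S)$ for each $x\in W(S)$;
\item[(b)] isomorphisms $f^*A_x\simeq A_{f^*x}$, transitive in $f:S'\to S$;
\item[(c)] an isomorphism $A_x\simeq\bigotimes_jA_{x_j}$ for each splitting $x=\bigsqcup_j x_j$, compatible with reindexing, with further splitting, and with (b).
\end{itemize}
\end{eg}

\section{Extension from a neighbourhood of the diagonal}
\label{sec: extension}
Fix a neighbourhood $W\subset\Ran X$ of the diagonal. Let $L$ denote Zariski sheafification of presheaves of $\infty$-groupoids. It is a left adjoint, inverts covering sieves, and preserves finite limits \cite[\S6.2.2]{HTT}.

\begin{lem}\label{lem: key}
The map $L|P_W|\to L|P_{\Ran X}|$ is an equivalence.
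\end{lem}

\begin{proof}
We first show that $|P_W(S)|\to|P_{\Ran X}(S)|$ is an inclusion of connected components. For $S=\emptyset$ the two categories coincide, so let $S\neq\emptyset$. Join two elements of a configuration by an edge when their graphs meet. The configuration then splits into its connected components, and the parts of any other splitting are unions of these.

Let $G_W(S)\subset P_W(S)$ be the full subcategory of families of connected configurations. It is a groupoid, as a connected configuration has no proper splitting. By (N1), splitting every member of a family into components gives an arrow from that family to an object of $G_W(S)$. Any other such arrow factors uniquely through this one. The inclusion of $G_W(S)$ thus has a left adjoint, whence $G_W(S)\simeq|P_W(S)|$. Since $G_W(S)$ is a full subgroupoid of $G_{\Ran X}(S)$, the claim follows.

Next we show that the map is locally surjective. Let $x$ be a configuration over $S$ and $s\in S$ a closed point. Partition $x$ into the non-empty sets among
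\[
x_p=\{a\in x\mid a(s)=p\},\qquad p\in X(k).
\]
Near $s$ the $x_p$ are pairwise disjoint, because $X$ is separated, and they lie in $W$, by (N2). Doing this for each member, we see that any object of $P_{\Ran X}(S)$ admits, near $s$, an arrow to an object of $P_W$.

Consequently the pullback of $|P_W|\to|P_{\Ran X}|$ along any $S\to|P_{\Ran X}|$ is a covering sieve of $S$. The map is the colimit of these pullbacks, so $L$ inverts it.
\end{proof}

\begin{thm}\label{thm: main}
If $\CF$ is a Zariski sheaf of symmetric monoidal $\infty$-categories, then restriction $\Fact(\Ran X,\CF)\to\Fact(W,\CF)$ is an equivalence.
\end{thm}

\begin{proof}
Let $\CK$ be an $\infty$-category, and let $\CG(S)$ be the maximal subgroupoid of $\Fun(\CK,\CF(S))$, with the pointwise tensor product. Then $\CG$ is a sheaf, and
\[
\Map(\CK,\Fact(W,\CF))\simeq\Map^\otimes(P_W,\CG)\simeq\Map^\otimes(L|P_W|,\CG).
\]
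The first equivalence is Definition \ref{defn: factorization object}. The second holds because $|-|$ and $L$ are left adjoints preserving finite products, and so remain left adjoints on commutative monoid objects. By Lemma \ref{lem: key}, restriction from $\Ran X$ to $W$ is an equivalence on the last term. We conclude by the Yoneda lemma.
\end{proof}

\begin{rmk}
The inverse can be read off from the proof of Lemma \ref{lem: key}: near $s$, the extension of $A$ takes the value $\bigotimes_pA_{x_p}$ on $x$. Neither the smoothness of $X$ nor the characteristic of $k$ has been used.
\end{rmk}

\section{Weak factorization spaces}
\label{sec: spaces}
Let $\CI(S)$ be the category of indschemes over $S$ with a formally integrable connection, that is, with descent data along the formal neighbourhood of the diagonal of $S\times S$. It is symmetric monoidal under $\times_S$. All maps of indschemes below respect the connections.

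\begin{defn}[{\cite[2.1, 4.1, 4.2]{Cl}}]\label{defn: weak space}
A \emph{weak factorization space} $\CZ$ consists of objects $\CZ_I\in\CI(W_I)$ and, for each $\alpha:I\surj J$, isomorphisms
\[
\nu_\alpha:\CZ_J\simeq\Delta(\alpha)^*\CZ_I\ \text{ over }R_\alpha,
\qquad
d_\alpha:\prod_{j\in J}\CZ_{I_j}\simeq\CZ_I\ \text{ over }F_\alpha\cap U(\alpha).
\]
Here $W_I,F_\alpha\subset X^I$ and $R_\alpha\subset X^J$ are open sets containing the diagonal, on which the objects in question are defined. Wherever the composites exist, the $\nu$ are transitive, the $d$ are transitive under refinement of partitions, and the $\nu$ intertwine the $d$.

A morphism is a collection of maps $\CZ_I\to\CZ'_I$ over open sets $V_I$ containing the diagonal, commuting with $\nu$ and $d$. This defines $\WFSp(X)$. The category $\FSp(X)$ of \emph{factorization spaces} is obtained by requiring each of these open sets to be the whole power of $X$.
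\end{defn}

\begin{rmk}
Two conventions are implicit in \cite{Cl}. One works with a single index set of each cardinality, so that only finitely many $\alpha$ have a given source. Also, morphisms in $\WFSp(X)$ that agree near the diagonal are identified. By shrinking the $V_I$, it is then enough to check commutation with $\nu$ and $d$ near the diagonal.
\end{rmk}

\begin{lem}\label{lem: indschemes}
The presheaf of categories $\CI$ is a Zariski sheaf.
\end{lem}

\begin{proof}
Morphisms and connections are local on $S$. It remains to see that a Zariski sheaf $Z\to S$ is an indscheme if it is one over each member $S_a$ of a finite open cover. Let $T\to Z$ be a map from a quasi-compact quasi-separated scheme. The scheme-theoretic images of the maps $T|_{S_a}\to Z|_{S_a}$ commute with restriction to open sets. They therefore glue to a closed subscheme of $Z$ through which $T$ factors. These subschemes form a filtered family with union $Z$.
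\end{proof}

\begin{thm}\label{thm: spaces}
The forgetful functor $\Weak:\FSp(X)\to\WFSp(X)$ is an equivalence.
\end{thm}

\begin{proof}
We will identify $\Weak$ with the functor
\begin{equation}\label{eq: germs}
\Fact(\Ran X,\CI)\to\colim_W\Fact(W,\CI),
\end{equation}
where $W$ runs over shrinking neighbourhoods of the diagonal. These are closed under finite intersections, so the colimit is filtered, and \eqref{eq: germs} is an equivalence by Theorem \ref{thm: main} and Lemma \ref{lem: indschemes}.

Let $A\in\Fact(W,\CI)$, and let $t_I$ be the configuration over $X^I$ formed by the projections. By (N2), $t_I$ lies in $W$ over some open set $W_I$ containing the diagonal; put $\CZ_I=A_{t_I}$ there. We have $\Delta(\alpha)^*t_I=t_J$, and $t_I=\bigsqcup_jt_{I_j}$ over $U(\alpha)$. So (b) and (c) of Example \ref{eg: explicit} supply $\nu_\alpha$, $d_\alpha$ and their compatibilities wherever they make sense.

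Conversely, let $\CZ$ be a weak factorization space. List its open sets $W_I$, $R_\alpha$, $F_\alpha$, for $\alpha:I\surj J$, and say that these have \emph{level} $|I|$. There are finitely many of each level. Declare that $x\in W(S)$ if, for every listed $O\subset X^K$ of level at most $|x|$, every $K$-tuple of elements of $x$ is an $S$-point of $O$. Neither pullback nor passage to a subset increases $|x|$, so $W$ is a subpresheaf satisfying (N1). For (N2), intersect the preimages of the sets $O$ of level at most $|I|$ under the maps $X^I\to X^K$ induced by all maps $K\to I$.

For $x\in W(S)$ with $S\ne\emptyset$, choose an enumeration $e:S\to X^I$ of $x$ without repetitions and put $A_x=e^*\CZ_I$. The $\nu_\alpha$ for bijective $\alpha$ make this independent of $e$. If $f:S'\to S$ is a map and $e'$ enumerates $f^*x$, then $ef=\Delta(\alpha)e'$ for a unique $\alpha$, and $\nu_\alpha$ gives (b). A splitting of $x$ is a surjection $\alpha$ such that $e$ lands in $U(\alpha)$, and $d_\alpha$ gives (c). These isomorphisms, and the identities required of them, involve only data of level at most $|x|$ evaluated on pullbacks of tuples from $x$. By the choice of $W$ all of these are defined, and the identities are those of Definition \ref{defn: weak space}.

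Both constructions apply to morphisms. In the second, one lists the open sets of the source and the target together with the $V_I$; morphisms that agree near the diagonal then agree over a smaller $W$. The constructions are mutually inverse, because $e^*A_{t_I}\simeq A_x$ and $t_I$ is enumerated by the identity of $X^I$. When all the open sets are whole powers of $X$ we get $W=\Ran X$, so they also identify $\FSp(X)$ with $\Fact(\Ran X,\CI)$. Under these identifications $\Weak$ is \eqref{eq: germs}.
\end{proof}

\section{Weak factorization algebras}
\label{sec: algebras}
Let $\CD(S)$ be the d.g.\ category of $\CD$-modules on $S$. With $!$-pullback and the $!$-tensor product, $\CD$ is a Zariski sheaf of symmetric monoidal $\infty$-categories \cite[\S1.4]{FG}, \cite{GR}. If factorization algebras are defined by coherent systems of factorization isomorphisms, Theorem \ref{thm: main} with $\CF=\CD$ is already the desired statement. In \cite{FG} and \cite{Cl} they are defined as coalgebras, and we now check that this comes to the same thing.

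\begin{defn}[{\cite[\S\S2.3--2.4]{FG}, \cite[5.1, 5.2, 5.5]{Cl}}]\label{defn: weak algebra}
A family of open sets $W_I\subset X^I$ containing the diagonal is \emph{suitable} if $W_J=\Delta(\alpha)^{-1}W_I$ and $W_I\subset\prod_jW_{I_j}$ for all $\alpha:I\surj J$. Put $W=\colim_IW_I$, with inclusion $\lambda:W\emb\Ran X$. The category $\CD(W)=\lim_I\CD(W_I)$ carries the non-unital \emph{chiral tensor product}
\begin{equation}\label{eq: chiral}
\Bigl(\bigotimes^{\ch}_{j\in J}B_j\Bigr)_I=\bigoplus_{\alpha:I\surj J}j(\alpha)_*j(\alpha)^*\bigl(\boxtimes_{j}(B_j)_{I_j}\bigr),
\end{equation}
where we restrict to $U(\alpha)\cap W_I$ and push forward to $W_I$. The associativity and commutativity constraints, and the monoidal structure of $\lambda^*$, are given by base change and reindexing of the sum.

The category $\WFAlg(X,W)$ consists of the cocommutative coalgebras $A$ in $\CD(W)$ for which the maps $j(\alpha)^*A_I\to j(\alpha)^*(\boxtimes_jA_{I_j})$ adjoint to the comultiplications are isomorphisms. Finally, $\FAlg(X)=\WFAlg(X,\Ran X)$.
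\end{defn}

A suitable $W$ satisfies (N1) and (N2). The next lemma says that it does not matter how one constructs the higher coherences of $\otimes^\ch$.

\begin{lem}\label{lem: coherence}
The $k$-linear symmetric monoidal structures on $\CD(W)$ and on $\lambda^*$ are determined by the functors and constraints in Definition \ref{defn: weak algebra}.
\end{lem}

\begin{proof}
Let $T$ be the functor \eqref{eq: chiral}, with inputs in $\CD(W')$ for $W'=W$ or $\Ran X$, and with output in $\CD(W)$. It suffices to show that the space of endomorphisms of $T$ is discrete. For then all the coherence data lie in ordinary groupoids, where Mac Lane's coherence theorem applies.

Since $\CD(W')=\colim_K\CD(W'_K)$ \cite[\S2.1]{FG}, this space is a limit of the endomorphism spaces of the induced functors $\CD(\prod_jW'_{K_j})\to\CD(W_I)$. Such a functor is pull-push along the locally closed subset $i:Z\emb\prod_jW'_{K_j}\times W_I$ where the $K_j$-tuples are pairwise disjoint and together have the same set of entries as the $I$-tuple. Its kernel is $i_*\omega_Z$. As $i_*$ is fully faithful, its endomorphism complex computes the de Rham cohomology of $Z$, which vanishes in negative degrees. So each of these spaces is discrete, and hence so is their limit.
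\end{proof}

\begin{prop}\label{prop: dictionary}
Cocommutative coalgebras in $(\CD(W),\otimes^\ch)$ form an $\infty$-category equivalent to $\Fun^\otimes(P_W,\CD)$, compatibly with restriction from $\Ran X$ to $W$. Under this equivalence $\WFAlg(X,W)$ corresponds to $\Fact(W,\CD)$.
\end{prop}

\begin{proof}
This is the universal property of Day convolution. We use it in the following form: pullback along a map of $\infty$-operads has a right adjoint if the induced functor on active morphisms is exponentiable (\cite[10.6]{Sh}; see also \cite[\S3]{LNP}). Exponentiability holds, in particular, when every factorization of the image of an arrow lifts uniquely to a factorization of that arrow \cite[\S\S B.3--B.4]{HA}.

Work in the presentable $\infty$-category of $\infty$-operads without nullary operations, and write $\Com$ for its final object. Regard $W(S)$ as an operad, with one operation $(x_j)_j\to x$ when $x=\bigsqcup_jx_j$ and none otherwise. Its category of active morphisms is $P_W(S)^\op$. A splitting along $I\surj J$ factors uniquely along any $I\surj K\surj J$, by forming partial unions, which lie in $W$ by (N1). Hence $-\times W(S)$ preserves colimits, and there is an $\infty$-operad $\CC_W$, contravariant in $W$, with
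\begin{equation}\label{eq: Day}
\Map(\CO,\CC_W)\simeq\Map(\CO\times W,\CD^\op)
\end{equation}
for all $\CO$. On the right we take maps of presheaves of operads on $\Sch$.

Taking for $\CO$ an $\infty$-category shows that the category underlying $\CC_W$ is $\CD(W)^\op$. Next let $\CO$ be free on one $J$-ary operation with distinct colours. Then $\CO\times W(S)$ is free on its colours and one operation for each $J$-indexed splitting. Over non-empty test schemes, the $J$-indexed splittings of the tautological configuration on $W_I$ are parametrized by the sets $U(\alpha)\cap W_I$. So the space of operations $(B_j)_j\to A$ in $\CC_W$ is
\begin{multline*}
\lim_{S,\ x=\sqcup_j x_j}\Map\Bigl(A_x,\bigotimes_j(B_j)_{x_j}\Bigr)\\
\simeq\lim_I\prod_{\alpha:I\surj J}\Map\bigl(j(\alpha)^*A_I,\,j(\alpha)^*(\boxtimes_j(B_j)_{I_j})\bigr)
\simeq\Map\Bigl(A,\bigotimes_j^{\ch}B_j\Bigr).
\end{multline*}
Operations compose by composing splittings, which gives the constraints of Definition \ref{defn: weak algebra}. By Lemma \ref{lem: coherence}, $\CC_W$ is therefore $(\CD(W),\otimes^\ch)^\op$, and $\CC_{\Ran X}\to\CC_W$ is $\lambda^*$.\footnote{The structure given by $\CC_W$ is $k$-linear, naturally in $W$. Indeed, if the empty configuration and nullary operations are admitted, the same construction exhibits $\CD(W)$ as the augmentation ideal of a commutative $\mathrm{Vect}$-algebra $\mathrm{Vect}\times\CD(W)$.}

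Now take $\CO=\Com$ in \eqref{eq: Day}. It says that a coalgebra is a natural family of operad maps $W(S)\to\CD(S)^\op$. By the universal property of the monoidal envelope \cite[\S2.2.4]{HA}, this is a natural family of symmetric monoidal functors $P_W(S)\to\CD(S)$. The same computation with $\Fun(\CK,\CD)$ in place of $\CD$ identifies $\CK$-shaped diagrams on the two sides, so we have an equivalence of $\infty$-categories.

Finally, the map $j(\alpha)^*A_I\to j(\alpha)^*(\boxtimes_jA_{I_j})$ is the image of the tautological splitting over $U(\alpha)\cap W_I$, and every splitting is a pullback of one of these. The two invertibility conditions thus agree.
\end{proof}

\begin{thm}\label{thm: algebras}
For every suitable $W$, the functor $\Weak=\lambda^*:\FAlg(X)\to\WFAlg(X,W)$ is an equivalence of $\infty$-categories.
\end{thm}

\begin{proof}
By Proposition \ref{prop: dictionary}, this is Theorem \ref{thm: main} with $\CF=\CD$.
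\end{proof}

\section{\'Etale pullback and chiral algebras}
\label{sec: pullback}
We close with the application for which the theorem was designed \cite[\S\S6, 8]{Cl}. Let $\phi:X\to Y$ be \'etale. The locus in $X^I$ where $\phi$ identifies no two distinct coordinates is open, since the diagonal is open in the closed subscheme $X\times_YX\subset X^2$. These loci define a suitable $V_\phi\subset\Ran X$.

The map $\overline\phi:V_\phi\to\Ran Y$ takes splittings to splittings, and so induces $P_{V_\phi}\to P_{\Ran Y}$. For any sheaf $\CF$ we obtain a pullback functor
\[
\phi^*:\Fact(\Ran Y,\CF)\to\Fact(V_\phi,\CF)\simeq\Fact(\Ran X,\CF).
\]

For $\CD$-modules, $\overline\phi{}^!$ is symmetric monoidal, by base change in \eqref{eq: chiral}, and $\phi^*A$ is characterized by $\lambda^*\phi^*A\simeq\overline\phi{}^!A$. Recall that a \emph{chiral algebra} on $Y$ is a Lie algebra $B$ in $(\CD(\Ran Y),\otimes^\ch)$ supported on the diagonal. Its pullback is $\phi_\ch^*B=\lambda_*\overline\phi{}^!B$. By \cite[Theorem 1.2.4]{FG}, the Chevalley complex $C$ is an equivalence from chiral algebras to factorization algebras.

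\begin{prop}[{\cite[8.1]{Cl}}]
There is a natural isomorphism $C(\phi^*_\ch B)\simeq\phi^*C(B)$.
\end{prop}

\begin{proof}
The Chevalley complex is built from tensor products and colimits, so it commutes with the continuous symmetric monoidal functors $\lambda^*$ and $\overline\phi{}^!$. Hence
\[
\lambda^*C(\phi^*_\ch B)\simeq C(\overline\phi{}^!B)\simeq\overline\phi{}^!C(B)\simeq\lambda^*\phi^*C(B),
\]
and Theorem \ref{thm: algebras} allows us to cancel $\lambda^*$.
\end{proof}

The consequences for universal factorization algebras and vertex algebras are drawn from this proposition in \cite{Cl}, and we do not repeat them.

\end{document}
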